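\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Guess}{\textsc{Guess}}

\title{Near-Linear Algorithms for Bounded-Hop Bottleneck Paths in Antenna and Terrain Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give deterministic near-linear algorithms for the bottleneck path problem, with or without a bound on the number of hops, in graphs of directional antennas of constant angle and in visibility graphs over a 1.5-dimensional terrain. The best previous algorithms, by Katz, Saban and Sharir, take $O^*(n^{8/7})$ randomized expected time.

For antennas we also remove the assumption on the angles. If $\alpha$ is their harmonic mean, the running time is $O(\min\{n/\sqrt{\alpha},\,n^{4/3}\}\log^{O(1)}n)$, in both the directed and the undirected model. The algorithm uses a compact representation of the graph, whose size is optimal up to logarithmic factors over the whole range of $\alpha$. For $m$ points over a terrain with $n$ vertices, the running time is $O(n+m\log^{O(1)}m)$.
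\end{abstract}

\section{Introduction}

Let $G$ be a directed graph with nonnegative edge weights, and let $s\ne t$ be two of its vertices. (We regard an undirected edge as two opposite edges.) Denote by $G_{\le r}$ and $G_{<r}$ the subgraphs formed by the edges of weight at most $r$ and less than $r$, respectively. Given an integer $k$, the \emph{bounded-hop bottleneck path} problem, also called the \emph{reverse shortest path} (RSP) problem, asks for
\[
r^*=\min\{r \mid G_{\le r}\text{ has an $s$-$t$ path with at most $k$ edges}\},
\]
where $r^*=\infty$ if there is no such $r$. The ordinary bottleneck path problem is the case where $k$ is the number of vertices minus one, so we do not treat it separately. The \emph{decision problem}, to determine whether $r^*\le r$, is solved by a breadth-first search (BFS) in $G_{\le r}$.

We consider two families of graphs on a set $P$ of points in the plane, with Euclidean lengths as weights. In the first, each $p\in P$ is a \emph{directional antenna}, given by a closed wedge $W_p$ with apex $p$ and angle $\alpha_p\in(0,2\pi]$. The directed antenna graph has the edge $(p,q)$ when $q\in W_p$, and the undirected graph also requires $p\in W_q$. In the second family, the points lie on or above a \emph{terrain} $T$, that is, the graph of a continuous piecewise linear function. Two points are adjacent when no point of the segment between them lies below $T$.

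Near-linear decision procedures are known for terrains and for antennas of constant angle, but the standard ways of turning them into optimization algorithms lose a polynomial factor. Binary search over the distances in $P$ needs distance selection, for which the known bound is $O(n^{4/3})$~\cite{Wang26}. Parametric search~\cite{Meg} needs an efficient parallel version of BFS, which is not available.

\subparagraph*{Related work.}
The closest work is that of Katz, Saban and Sharir~\cite{KSS26}, who gave the decision procedures just mentioned. Assuming that all angles are at least a constant $\alpha$, they solve the RSP problem in $O^*(n^{8/7}/\alpha)$ time for directed antenna graphs and in $O^*(n^{8/7})$ time for undirected ones, where $O^*(\cdot)$ hides subpolynomial factors. For $m$ points over a terrain with $n$ vertices, building on~\cite{KSS24}, they obtain $O^*(n+m^{8/7})$. All three bounds are on randomized expected time. An earlier $O^*(n^{4/3})$ bound for antennas is due to Agarwal, Katz and Sharir~\cite{AKS}.

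The exponent $8/7$ comes from the shrink-and-bifurcate technique of Ben Avraham et al.~\cite{BFKKS} (see also~\cite{KKSS}), as improved by Chan and Huang~\cite{CH}. The latter paper reaches the exponent $9/8$ for unit-disk graphs. Har-Peled~\cite{HP} described bifurcation as a search in an implicitly given tree, and showed that a polynomial overhead is unavoidable for general trees when each decision takes linear time.

\subparagraph*{Our results.}
All our algorithms are deterministic, and run on a real RAM with square roots. For $n$ antennas, let
\[
\alpha=n\Big/\sum_{p\in P}\frac1{\alpha_p}
\]
be the harmonic mean of the angles, which is at least the smallest angle. We solve the RSP problem, in the directed and in the undirected graph, in
\[
O\bigl(\min\{n/\sqrt\alpha,\;n^{4/3}\}\log^{O(1)}n\bigr)
\]
time (Theorem~\ref{thm:ant}). Under the assumption of~\cite{KSS26} this is near-linear. The dependence on $\alpha$ also drops from $1/\alpha$ to $1/\sqrt\alpha$, and no lower bound on the individual angles is required. For terrains we obtain $O(n+m\log^{O(1)}m)$ time (Theorem~\ref{thm:ter}). The powers of the logarithms are large, and we have not tried to optimize them.

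There are two main ingredients. In Section~\ref{sec:gen} we show that the nodes of the decision tree of BFS have small integer labels that increase along every level, and that a tree with such labels can be searched with polylogarithmic overhead. As a consequence, the RSP problem can be solved in time near-linear in the size of a \emph{halfplane cover} of the graph. In Section~\ref{sec:ant} we construct covers of size about $\min\{n/\sqrt\alpha,n^{4/3}\}$ for antenna graphs, and prove that this size is necessary (Theorem~\ref{thm:lb}). This lower bound concerns covers; we do not prove a matching lower bound for arbitrary algorithms. Section~\ref{sec:ter} treats terrains.

\section{From BFS to bottleneck paths}\label{sec:gen}

\subsection{Searching in a labeled tree}

A \emph{$(D,K)$-tree} is a rooted ordered tree in which every internal node has one or two children, every leaf has depth $D$, and every node $z$ has a label $\lambda(z)\in\{0,\ldots,K-1\}$, so that the labels strictly increase from left to right on each level. We assume $D,K\ge2$.

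One leaf is an unknown \emph{target}. Much as in~\cite{HP}, we explore the tree with a pointer that starts at the root. A \emph{move} takes it to the parent or to a child, and reveals the label and the number of children of that node. A \emph{test} tells us whether the current node is on the path from the root to the target.

\begin{lemma}\label{lem:tree}
The target of a $(D,K)$-tree can be found with $O(\log^2D\log K)$ tests and $O(D\log^3D\log K)$ moves and other operations.
\end{lemma}

The idea is to guess long stretches of the path without making any test. A guess of length $2^i$ consists of two guesses of length $2^{i-1}$, and is checked against the labels some distance further down. This recursion resembles the rewind-if-error schemes of interactive coding~\cite{Sch}.

\begin{proof}
Logarithms are binary. Put $J=\lceil\log K\rceil+1$ and $C=J(\lceil\log D\rceil+1)$. If $D\le C$, we descend with one test per level. Otherwise put $L=\lfloor\log(D/C)\rfloor$, and $\Lambda_i=2^iC\le D$ for $0\le i\le L$.

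\emph{Signatures and breaks.}
For a node $z$, let $e_i(z)$ be the smallest multiple of $\Lambda_i$ that exceeds the depth of $z$, or $D$ if that is smaller. Let $\nu_i(z)$ be the least integer $\nu\ge0$ such that $\lfloor\lambda(y)/2^\nu\rfloor$ is the same for all descendants $y$ of $z$ at depth $e_i(z)$. We call $(e_i(z),\nu_i(z))$ the \emph{$i$-signature} of $z$. It is computed with $O(\Lambda_i)$ moves and operations, by visiting the leftmost and the rightmost of these descendants. An edge is an \emph{$i$-break} if its endpoints have different $i$-signatures.

Along a downward path, $e_i$ never decreases, and $\nu_i\in\{0,\ldots,J-1\}$ never increases while $e_i$ stays fixed. Hence a signature that has been left never reappears, and a root-to-leaf path has at most $J\lceil D/\Lambda_i\rceil\le2JD/\Lambda_i$ $i$-breaks. Give each edge the \emph{credit} $1+\sum2^{i+1}$, where the sum is over all $i$ for which it is an $i$-break. The total credit of the path to the target is then at most
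\begin{equation}\label{eq:credit}
D+\sum_{i=0}^L2^{i+1}\cdot\frac{2JD}{2^iC}\le5D .
\end{equation}

Call two edges \emph{siblings} if they have the same upper endpoint. We claim:
\begin{equation}\label{eq:sib}
\text{of two sibling edges, at least one is an $i$-break.}
\end{equation}
Suppose that $z$ and both its children have the $i$-signature $(e,\nu)$. Since $z$ has two descendants at depth $e$ with different labels, $\nu\ge1$. The labels of its descendants at that depth lie in one dyadic interval of length $2^\nu$. By the minimality of $\nu$, each child has such descendants with labels in both halves of the interval. This is impossible, because the labels under the left child are smaller than those under the right child.

\emph{Guessing.}
For an internal node $z$, the procedure $\Guess_i(z)$ returns a downward path from $z$, with at most $2^i$ edges, such that
\begin{itemize}
\item[(a)] every sibling of an edge of the path is an $i$-break, and
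\item[(b)] the path ends at a leaf or has credit at least $2^i$.
\end{itemize}
For $i=0$ it returns a single edge that satisfies (a), which exists by~\eqref{eq:sib}. For $i\ge1$ it calls $\Guess_{i-1}(z)$ and, unless a leaf has been reached, calls $\Guess_{i-1}$ again from the end of the returned path. Let $\gamma$ be the concatenation of the paths.

If the ends of $\gamma$ have the same $i$-signature, we return $\gamma$. It has no $i$-break, so (a) follows from~\eqref{eq:sib}, and (b) holds by induction.

Otherwise we find the first $i$-break $f$ of $\gamma$ by binary search, and discard everything after $f$. If $f$ has a sibling $f'$ that is not an $i$-break, we replace $f$ by $f'$. We return the resulting path. Property (a) holds for its last edge by this rule, and for the other edges by~\eqref{eq:sib}. If the last edge is $f$, it is an $i$-break. If it is $f'$, it is an $(i-1)$-break, by (a) for the recursive call that produced $f$. In both cases this edge alone has credit greater than $2^i$, which proves (b).

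Apart from its recursive calls, $\Guess_i$ evaluates $O(i+1)$ signatures at nodes on or next to $\gamma$, at a cost of $O((i+1)2^iC)$. Its total cost is therefore $O((i+1)^22^iC)$, which is $O(D\log^2D)$ for $i=L$.

\emph{The search.}
We maintain a prefix of the path to the target. In each round we call $\Guess_L$ from its last node, and test the end of the returned path $\gamma$. If the test succeeds, we append $\gamma$. Otherwise we use $O(\log D)$ tests to find the first edge $f$ of $\gamma$ that is not on the path to the target. We append the part of $\gamma$ before $f$, followed by the sibling of $f$, which is an $L$-break by (a).

Every round except the last appends credit at least $2^L>D/(2C)$. By~\eqref{eq:credit} there are at most $10C+1=O(\log D\log K)$ rounds, and the lemma follows.
\end{proof}

\subsection{The decision tree of BFS}\label{sec:bfs}

Let $G$ have the vertices $1,\ldots,N$. A \emph{lightest-edge structure} for $G$ maintains a set $U$ of vertices under insertions and deletions. Given a vertex $u$, it returns a lightest edge from $u$ into $U$, or reports that there is none.

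We run BFS in $G_{\le r}$ in the usual way for implicit graphs (see, e.g.,~\cite{EIK}), keeping the undiscovered vertices in $U$. It is important that each layer be scanned in the order of the vertex numbers. We therefore keep the discovered vertices in a priority queue, where $v$ has the \emph{key} $Nd(v)+v\le N^2$, and $d(v)$ is its layer. Initially the queue contains $s$, with $d(s)=0$, and $U$ contains all other vertices.

In one \emph{step}, we take the vertex $u$ of smallest key in the queue, called the \emph{active} vertex, and find a lightest edge $(u,v)$ into $U$. Let $c$ be its weight, or $\infty$ if there is no such edge. If $c\le r$ we \emph{push}: we move $v$ from $U$ to the queue, with $d(v)=d(u)+1$. Otherwise we \emph{pop}: we remove $u$ from the queue. A step with an empty queue does nothing. The search is complete after $2N$ steps.

Ties between lightest edges may be broken arbitrarily. Indeed, while $u$ is active, the values $c$ are the weights of its edges into $U$ in sorted order, and by the time it is popped it has discovered exactly those endpoints whose edges have weight at most $r$. So the sequences of outcomes, of values $c$, and of active keys depend only on $r$.

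Let $\mathcal T$ be the tree of depth $2N$ whose nodes at depth $j$ are the outcome sequences of the first $j$ steps that occur for some $r\ge0$. We place a pop to the left of a push. The values of $r$ that lead to a node $z$ form an interval $I(z)=[a,b)$, and the next value $c$ splits $I(z)$ between the children of $z$. The intervals of each level thus appear in increasing order.

Let $\kappa_j(r)$ be the active key in step $j$, or $N^2+1$ if the queue is empty. For a node $z$ at depth $j$, and any $r\in I(z)$, put
\[
\lambda(z)=\sum_{i=1}^{j+1}\bigl(N^2+1-\kappa_i(r)\bigr).
\]
This integer is $O(N^3)$, and is known after the first $j$ steps.

\begin{lemma}\label{lem:label}
The labels strictly increase from left to right on each level of $\mathcal T$.
\end{lemma}

\begin{proof}
Let $d_r(v)$ be the hop distance from $s$ to $v$ in $G_{\le r}$. For an integer $x\le N^2$, let $X_r=\{v\mid Nd_r(v)+v\le x\}$, and let $Y_r$ be the set of out-neighbors of $X_r$ in $G_{\le r}$, other than $s$. The active key never decreases during a run, so the steps with active key at most $x$ come first. They consist of one pop for each vertex of $X_r$ and one push for each vertex of $Y_r$. Therefore
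\[
\kappa_i(r)\le x\quad\Longleftrightarrow\quad|X_r|+|Y_r|\ge i .
\]
Both sets grow with $r$, so every $\kappa_i(r)$ is nonincreasing in $r$.

Now let $r<r'$ lead to different nodes at depth $j$. In the first step $i\le j$ in which the runs differ, the run for $r$ pops and the run for $r'$ pushes. Hence $\kappa_{i+1}(r')=\kappa_i(r')=\kappa_i(r)<\kappa_{i+1}(r)$, and the label for $r'$ is strictly larger.
\end{proof}

After checking by one BFS that $r^*$ is finite, we apply Lemma~\ref{lem:tree} to $\mathcal T$, where the target is the leaf whose interval contains $r^*$. A downward move performs a step and records it on a stack. An upward move undoes the last step by the inverse updates. These are ordinary insertions and deletions, so amortized bounds remain valid.

A node with interval $[a,b)$ passes the test exactly when $G_{<b}$ has an $s$-$t$ path with at most $k$ edges and $G_{<a}$ has none. We decide this with $O(N)$ operations, by returning to the root, running and undoing two searches with strict comparisons, and walking back. Finally, all values in the interval of the target give the same BFS layers, so $r^*$ is its left endpoint. We have proved:

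\begin{theorem}\label{thm:gen}
If a graph with $N$ vertices has a lightest-edge structure with amortized time $\tau$ per operation, then its RSP problem can be solved in $O(N(\tau+\log N)\log^4N)$ time.
\end{theorem}

\subsection{Graphs with small halfplane covers}

Let $G$ now be a graph on a set $P$ of $n$ points in the plane, with Euclidean weights. A \emph{piece} is a pair $(A,B)$, where $B\subseteq P$ and $A$ is a list of \emph{items} $(a,h)$, each consisting of a point $a\in P$ and a closed halfplane $h$ with $a$ on its boundary. A \emph{forward} piece represents the pairs $(a,b)$ with $(a,h)\in A$ and $b\in B\cap h$, and a \emph{backward} piece represents the reversed pairs. We ignore loops throughout. A \emph{halfplane cover} of $G$ is a family of pieces that together represent exactly the edges of $G$. Its \emph{size} is $\sum(|A|+|B|)$.

We will often use the following standard property of range trees. Given $u$ axis-parallel boxes and $v\ge2$ points in $\mathbb R^d$, for $d\in\{1,2\}$, the pairs (box, point in the box) can be covered exactly by products of total size $O((u+v)\log^dv)$, within the same time bound. The boxes may be unbounded, and each side may be open or closed.

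Suppose that we have a halfplane cover of size at most $M$, where $n\le M\le n^{O(1)}$. In $G_{\le r}$, each halfplane is replaced by a half-disk. The next lemma, which restates an observation of~\cite{KSS26}, separates the two constraints that define a half-disk.

\begin{lemma}\label{lem:half}
Let $D_a$ be the closed disk of radius $r>0$ about $a$, and let $h$ be a closed halfplane whose boundary meets $D_a$ in a diameter $m^-m^+$. Let $R$ be the axis-parallel bounding box of this diameter. There are closed axis-parallel quadrants $Q^-,Q^+$ with apices $m^-,m^+$, whose orientation depends only on $h$, such that
\[
h\cap D_a=(h\cap R)\cup(D_a\cap Q^-)\cup(D_a\cap Q^+).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $a$ is the origin, $m^\pm=\pm(\xi,\eta)$ with $\xi,\eta\ge0$, and $h=\{\xi y\ge\eta x\}$. Take $Q^\pm=m^\pm+\{x\le0,\ y\ge0\}$. Then $R\subseteq D_a$ and $Q^\pm\subseteq h$, which gives one inclusion. A point of $D_a\setminus R$ satisfies either $|y|>\eta$ and $|x|<\xi$, or $|x|>\xi$ and $|y|<\eta$. It lies in $Q^+$ if $y>\eta$, in $Q^-$ if $x<-\xi$, and outside $h$ in the two remaining cases.
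\end{proof}

\subparagraph*{An auxiliary graph.}
Fix $r_0>0$. For each piece $(A,B)$, we query a range tree on $B$ with the three boxes that Lemma~\ref{lem:half} assigns to each item, for the radius $r_0$. This yields products $A'\times B'$ of total size $O(M\log^2n)$. In a product that comes from boxes $R$, only the condition $b\in h$ remains. In a product that comes from quadrants, only the distance condition remains.

The graph $\widehat G$ has the vertices $P$, together with a separate copy of each element of $A'$ and of $B'$, for every product. For a product from a forward piece, we add edges of weight $0$ from $a$ to the copy of $(a,h)$, and from the copy of $b$ to $b$. In a product of the first kind, we join the copy of $(a,h)$ to the copy of $b$ by an edge of weight $0$ if $b\in h$. In a product of the second kind we always join them, by an edge of weight $|ab|$. For backward pieces all these edges are reversed.

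Thus $\widehat G$ has $N=O(M\log^2n)$ vertices. For $r=r_0$ it has the following property:
\begin{equation}\label{eq:sim}
\text{the $s$-$t$ hop distance in $\widehat G_{\le r}$ is three times that in $G_{\le r}$.}
\end{equation}

A lightest-edge structure for $\widehat G$ is obtained as follows. Each point of $P$ keeps a list of its out-neighbors in $U$. A copy on the head side of a product has a single outgoing edge, which we check directly. For the remaining queries, each product keeps a structure on those of its head copies that are in $U$.
\begin{itemize}
\item For the first kind, we need a point in a query halfplane, or a halfplane containing a query point. Both tasks reduce to extreme-point queries on planar convex hulls, the second by duality, with upper, lower and vertically bounded halfplanes kept separately. An operation takes $O(\log^2n)$ time~\cite{OvL}.
\item For the second kind, we need a nearest neighbor. Chan's deterministic structure~\cite{Chan} answers a query in $O(\log^2n)$ time, and supports insertions and deletions in $O(\log^4n)$ amortized time.
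\end{itemize}
Every vertex belongs to $O(1)$ structures, so $\tau=O(\log^4n)$. In particular, we can decide whether $r^*\le r_0$ in $O(M\log^6n)$ time.

\subparagraph*{Fixing the auxiliary graph.}
The graph $\widehat G$ depends on $r_0$ only through the ranks of the coordinates of the points $m^\pm$ among those of $P$. As in~\cite{KSS26}, we resolve these ranks first. Each coordinate of each $m^\pm$ is a linear function of $r_0$. So, once $P$ is sorted, the radii at which a rank changes form at most $4M$ implicit sorted lists of length $n$.

We maintain an interval $(r_1,r_2]$ that contains $r^*$, initially $(0,\infty]$. In one round, we take from each list the median of its entries in $(r_1,r_2)$, and locate $r^*$ among these medians with $O(\log n)$ decisions. This at least halves the relevant part of every list. After $O(\log n)$ rounds, and $O(M\log^8n)$ time, no entry lies in $(r_1,r_2)$.

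We now build $\widehat G$ for any $r_0\in(r_1,r_2)$. It satisfies~\eqref{eq:sim} for all $r\in(r_1,r_2)$. Using Theorem~\ref{thm:gen}, we compute its optimum $\hat r$ for the hop bound $3k$. If $r^*<r_2$ then $\hat r=r^*$, and otherwise $\hat r\ge r_2=r^*$. Hence $r^*=\min\{\hat r,r_2\}$, and one more BFS produces an optimal path. In summary:

\begin{theorem}\label{thm:cover}
Given a halfplane cover of size at most $M$ of a graph on $n$ points, where $n\le M\le n^{O(1)}$, the RSP problem can be solved in $O(M\log^{10}n)$ time.
\end{theorem}

Both of our applications use the following observation, which is due to Katz, Saban and Sharir~\cite{KSS24}.

\begin{lemma}\label{lem:two}
Let $A$ and $B$ be lists of $O(n)$ points that lie strictly to the left and to the right, respectively, of a vertical line $H$. Suppose that each entry $p$ comes with a nonvertical line $\ell_p$ through it. The pairs $(a,b)\in A\times B$ in which each point is on or above the line of the other can be represented by pieces of total size $O((|A|+|B|)\log n)$, within the same time bound. The same holds with ``below'' in place of ``above''.
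\end{lemma}

\begin{proof}
Let $\eta_p$ and $y_{ab}$ be the heights at which $\ell_p$ and the segment $ab$ cross $H$. Then $b$ is on or above $\ell_a$ exactly when $y_{ab}\ge\eta_a$, and $a$ is on or above $\ell_b$ exactly when $y_{ab}\ge\eta_b$. Using a one-dimensional range tree, we split the pairs into products with $\eta_a\ge\eta_b$ and products with $\eta_a<\eta_b$. In the former only the first condition matters, and we get forward pieces. The latter give backward pieces.
\end{proof}

\section{The case of antennas}\label{sec:ant}

Put $F=\min\{n/\sqrt\alpha,\,n^{4/3}\}$. We cut each $W_p$ into $16$ closed \emph{sub-wedges} of angle $\alpha_p/16\le\pi/8$, and work in the eight coordinate frames obtained by rotations through multiples of $\pi/4$. In a given frame, a sub-wedge is \emph{right} (resp., \emph{left}) if all its directions are within $\pi/4$ of the positive (resp., negative) $x$-direction. Its slopes then form an interval $[\sigma^-,\sigma^+]\subseteq[-1,1]$, of length at least $\alpha_p/16$.

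For any two points $a,b$, there is a frame in which the direction from $a$ to $b$ is within $\pi/8$ of the positive $x$-direction. In that frame, every sub-wedge of $a$ that contains $b$ is right, and every sub-wedge of $b$ that contains $a$ is left. It therefore suffices to treat right and left sub-wedges, in one frame at a time.

\subsection{Covers of directed antenna graphs}\label{sec:dir}

We construct forward pieces in which every item is tagged with a right sub-wedge. The items tagged with a sub-wedge $w$, with apex $a$, will represent exactly the pairs $(a,b)$ with $b\in P\cap w$.

\subparagraph*{Very small angles.}
For $\alpha\le n^{-2/3}$ we use a standard consequence of Chazelle's hierarchical cuttings~\cite{Chaz}: the containment pairs between $O(n)$ halfplanes and $n$ points can be covered exactly by products of total size $O(n^{4/3}\log n)$, deterministically and within the same time bound.\footnote{For $u$ halfplanes and $v$ points, a hierarchical $(1/\varrho)$-cutting gives products of total size $O(u\varrho+v\log\varrho)$, within the same time bound. It leaves $O(\varrho^2)$ subproblems, each with at most $u/\varrho$ halfplanes and $\lceil v/\varrho^2\rceil$ points. Apply this with $\varrho=n^{1/3}$, and then once more to the dual of each subproblem.}
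We apply this to the halfplanes above the lower lines of the right sub-wedges. Within a product, only the condition of lying below the upper line remains, so each product is a piece.

From now on we assume $\alpha>n^{-2/3}$, so that $\alpha_p\ge\alpha/n>n^{-2}$ for every $p$. Range searching with fat triangles has been studied for constant fatness~\cite{SS}, but here the dependence on the angle is the issue. Our plan is to separate the two rays of each sub-wedge by a staircase, so that only the upper ray matters above it and only the lower ray matters below it. Affine maps reduce the number of stairs needed at each distance scale. To limit the number of scales we use the following variant of the ring separators behind semi-separated pair decompositions~\cite{AH}.

\begin{lemma}\label{lem:sep}
A set $X$ of $\nu\ge2$ points in the plane can be partitioned, in $O(\nu\log\nu)$ time, into sets $X_1,X_2$ of size at least $\nu/8$ each, so that, for some $\rho>0$ and in the $L_\infty$-metric, $X_1$ has diameter at most $\rho$ and its distance from $X_2$ is at least $\rho/(4\nu)$.
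\end{lemma}

\begin{proof}
Let $j=\lceil\nu/8\rceil$, and let $R$ be the box that extends from the $j$-th smallest to the $j$-th largest coordinate of $X$ along each axis. It contains more than $\nu/2$ points, hence at least two. Its longer side, say the horizontal one, thus has length $\Delta>0$. Its $x$-range contains a gap of length at least $\Delta/\nu$ between consecutive $x$-coordinates of $X$. Each side of the gap has at least $j$ points. Choose a side that has more than $\nu/4$ points of $R$.

Fewer than $\nu/2$ points are at distance more than $\Delta/2$ from the center $c$ of $R$. So $[\Delta/2,\Delta]$ contains an open interval $(\delta,\delta')$, of length at least $\Delta/(2\nu)$, that contains no distance from $c$ to a point of $X$. Let $X_1$ consist of the points on the chosen side within distance $\delta$ of $c$, and put $\rho=2\Delta$. Every other point is separated from $X_1$ by the gap or by the empty ring, and the stated bounds follow.
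\end{proof}

\subparagraph*{Stretching the wedges.}
Put $S=\lceil1/\sqrt\alpha\,\rceil$. We divide the right sub-wedges into $O(S)$ classes, according to the value $j=\lfloor S\sigma^-\rfloor$. For class $j$ we apply the map $(x,y)\mapsto(x,Sy-jx)$ to the whole scene. This is permitted, since pieces are preserved by affine maps. After the map, a sub-wedge $w$ of the class, with apex $a$, has lower slope $\sigma\in[0,1)$. Let $\beta$ be the minimum of $1$ and the length of its new slope interval, so that
\[
\beta\ge\min\{1,\,S\alpha_a/16\}.
\]

For a point $b$ strictly to the right of $a$, write $(u,v)=b-a$. Call $b$ \emph{high} if $v\ge\sigma u$, and \emph{low} if $v\le(\sigma+\beta)u$; a point may be both. A high point is in $w$ exactly when it is on or below the upper line of $w$. A low point is in $w$ exactly when it is on or above the lower line.

\subparagraph*{The staircase.}
For each class, we apply Lemma~\ref{lem:sep} recursively to the image of $P$. The recursion has depth $O(\log n)$, and every pair of points is separated at one of its nodes. Consider a node, with $X_1,X_2$ and $\rho$ as in the lemma, and fix a point $o\in X_1$. Let $w$ be a sub-wedge of the class whose apex $a$ lies in one of the two parts. We classify the points $b$ of the other part with $u>0$.

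Put $u_i=(1+\beta)^i\rho/(8n)$, and let $I$ be the least index with $u_I\ge5\rho/\beta$. Since $1/\beta=O(n^2)$, we have $I=O(\beta^{-1}\log n)$.
\begin{itemize}
\item[(i)] Suppose that $u\le u_0$. Since $\max\{u,|v|\}\ge2u_0$, we have $|v|\ge2u$. So $b$ is high if $v>0$, and low otherwise.

\item[(ii)] Suppose that $u_i<u\le u_{i+1}$ for some $i<I$. If $v\ge\sigma u_{i+1}$, then $b$ is high. Otherwise $v<\sigma(1+\beta)u\le(\sigma+\beta)u$, and $b$ is low.

\item[(iii)] Suppose that $u>u_I$. Put $\mu=\sigma+\beta/2\le3/2$. One of $a,b$ is in $X_1$. Let $\phi$ be the value of $v-\mu u$ when that point is replaced by $o$. Then
\[
|\phi-(v-\mu u)|\le(1+\mu)\rho\le\beta u/2 ,
\]
so $b$ is high if $\phi\ge0$, and low otherwise. If $b\in X_1$, then $\phi$ does not depend on $b$. If $a\in X_1$, then $b$ is strictly to the right of $o$, and $\phi\ge0$ says that the slope of $ob$ is at least $\mu$.
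\end{itemize}

The relevant points are thus divided into $O(\beta^{-1}\log n)$ groups, each of which is known to be entirely high or entirely low. Every group is cut out by an axis-parallel box, either in the coordinates $(x_b,y_b)$ or, among the points to the right of $o$, in the coordinates $(x_b,\text{slope of }ob)$. The two coordinate systems do not depend on $w$, so $O(1)$ range trees per node serve all the sub-wedges of the class. With each box we associate the item $(a,h)$, where $h$ is the one halfplane of $w$ that still has to be checked. The products given by the range trees are then the desired pieces.

Summed over the recursion, a point contributes $O(\log^3n)$ to the size in each of the $O(S)$ classes. A sub-wedge contributes $O(\beta^{-1}\log^4n)$, in its own class only. The total size and construction time are therefore
\[
O\Bigl(Sn\log^3n+\sum_{p\in P}\Bigl(1+\frac1{S\alpha_p}\Bigr)\log^4n\Bigr)
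=O\Bigl(\Bigl(Sn+\frac{n}{S\alpha}\Bigr)\log^4n\Bigr).
\]
By the choice of $S$, and including the case of very small angles, we obtain:

\begin{lemma}\label{lem:dir}
The directed antenna graph has a halfplane cover of size $O(F\log^4n)$, which can be constructed within the same time bound.
\end{lemma}

\subsection{Covers of undirected antenna graphs}

Consider a right sub-wedge with apex $a$ and slope interval $\Sigma_a=[\sigma_a^-,\sigma_a^+]$, and a left sub-wedge with apex $b$ and slope interval $\Sigma_b=[\sigma_b^-,\sigma_b^+]$. They give an edge exactly when $x_a<x_b$ and the slope of $ab$ is in $\Sigma_a\cap\Sigma_b$. Applying Lemma~\ref{lem:dir} once for each endpoint would incur the factor $1/\sqrt\alpha$ twice. We avoid this by comparing the endpoints of the two intervals. At least one of the following cases applies.
\begin{itemize}
\item[(a)] $\Sigma_a\subseteq\Sigma_b$. The only condition is that $b$ lie in the sub-wedge of $a$. In every piece of Section~\ref{sec:dir}, we replace each point of $B$ by its at most $16$ left sub-wedges. We then use a range tree on the points $(\sigma_b^-,\sigma_b^+)$ to retain only the pairs with $\Sigma_a\subseteq\Sigma_b$, where $\Sigma_a$ is read from the tag of the item. The resulting pieces have total size $O(F\log^6n)$.

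\item[(b)] $\Sigma_b\subseteq\Sigma_a$. This is case (a) in the frame rotated by $\pi$.

\item[(c)] $\sigma_a^-\ge\sigma_b^-$ and $\sigma_a^+\ge\sigma_b^+$. The slope of $ab$ has to be at least $\sigma_a^-$ and at most $\sigma_b^+$. Let $\ell_a$ be the line through $a$ with slope $\sigma_a^-$, and $\ell_b$ the line through $b$ with slope $\sigma_b^+$. For $x_a<x_b$, the condition says that each point is on or above the line of the other. A range tree on the interval endpoints, followed by a balanced recursion on the $x$-coordinates, covers the pairs of this case with $x_a<x_b$ by vertically separated products of total size $O(n\log^3n)$. Lemma~\ref{lem:two} turns them into pieces of total size $O(n\log^4n)$.

\item[(d)] $\sigma_a^-\le\sigma_b^-$ and $\sigma_a^+\le\sigma_b^+$. This is case (c), reflected in the $x$-axis.
\end{itemize}
Using every piece both forward and backward, we get:

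\begin{lemma}\label{lem:undir}
The undirected antenna graph has a halfplane cover of size $O(F\log^6n)$, which can be constructed within the same time bound.
\end{lemma}

\subsection{The corresponding bottleneck path problems}

Substituting Lemmas~\ref{lem:dir} and~\ref{lem:undir} into Theorem~\ref{thm:cover} gives our main result.

\begin{theorem}\label{thm:ant}
Consider $n$ directional antennas in the plane, whose angles have harmonic mean $\alpha$. The bottleneck path problem and its bounded-hop version can be solved deterministically in
\[
O\bigl(\min\{n/\sqrt\alpha,\;n^{4/3}\}\log^cn\bigr)
\]
time, where $c=14$ for the directed graph and $c=16$ for the undirected graph. In particular, the time is $O(n\log^cn)$ when the angles are bounded from below by a constant.
\end{theorem}

\subsection{The size of the covers is nearly optimal}

We show that the factor $\min\{n/\sqrt\alpha,n^{4/3}\}$ cannot be reduced by a better cover. This remains true for \emph{generalized covers}, in which the range $h$ of an item $(a,h)$ may be any halfplane or disk.

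We use Elekes's point--line configuration~\cite{El}. For an integer $g\ge1$, it consists of the grid $\{1,\ldots,g\}\times\{1,\ldots,2g^2\}$ and the $g^3$ lines $y=cx+d$, with integers $1\le c\le g$ and $1\le d\le g^2$. Each line contains $g$ grid points.

At each grid point we place a \emph{receiver}, which is an antenna of angle $2\pi$. Fix an irrational $\xi\in(0,1)$. On each line we place a \emph{sender} at $x=-\xi$, whose wedge points to the right and has the slopes $[c,\,c+1/(g+1)]$. The senders are distinct points. Over the grid, each of their wedges has vertical width less than $1$, so it contains only the receivers on its own line. We now divide all $y$-coordinates by $g$. Each of these slope intervals then lies in $[0,3/2]$ and has length $1/(g(g+1))$, so every angle is at least $1/(8g^2)$.

We have obtained $3g^3$ antennas, with $g^4$ edges from senders to receivers in either model. Two senders have at most one receiver in common, and two receivers have at most one sender in common.

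A piece can represent only linearly many of these edges. Bounds of this type are known~\cite{CHP}, and here is a short proof. Restrict a forward piece $(A,B)$ to the senders in $A$ and the receivers in $B$, and take a Delaunay triangulation of $B$ (a path, if $B$ is collinear). The points in any disk or halfplane induce a connected subgraph of it. So if a sender has $j$ items, whose ranges together contain $d$ points, then these points span at least $d-j$ Delaunay edges. No Delaunay edge is counted for two senders, and hence the piece represents at most $|A|+3|B|$ edges from senders to receivers. For a backward piece, exchange the roles of senders and receivers.

Given $\alpha\le1/8$ and $n\ge3$, we take $g=\lfloor\min\{(8\alpha)^{-1/2},(n/3)^{1/3}\}\rfloor$ and $\lfloor n/(3g^3)\rfloor$ disjoint translates of this configuration, padded to $n$ antennas. The restriction of any cover to one translate has size at least $g^4/3$. Summing over the translates, we conclude:

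\begin{theorem}\label{thm:lb}
For every $n\ge3$ and $0<\alpha\le1/8$ there are $n$ antennas, each of angle at least $\alpha$, such that every generalized cover of their directed or undirected graph has size $\Omega(\min\{n/\sqrt\alpha,\,n^{4/3}\})$.
\end{theorem}

\section{The case of terrains}\label{sec:ter}

\subsection{Covers of visibility graphs over a terrain}

Let $T$ be a terrain with $n$ vertices, given from left to right, and let $P$ be a set of $m$ points on or above $T$. The cover follows the divide-and-conquer scheme of~\cite{KSS24}. We split $P$ by a vertical line $H$ that avoids $P$ and halves its set of distinct $x$-coordinates, and recurse on both sides. At the bottom of the recursion we have points on a common vertical line. They all see each other, and are handled by one piece whose halfplanes are bounded by that line.

Consider a splitting line $H$. For each point $p$ of the current subproblem, let $\ell_p$ be the line through $p$ that meets $H$ as low as possible while staying on or above $T$ between $p$ and $H$. Two points on opposite sides of $H$ see each other exactly when each is on or above the line of the other. Lemma~\ref{lem:two}, applied at every node of the recursion, therefore gives a cover of size $O(m\log^2m)$, where each piece is again used in both directions.

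It remains to compute the lines. The line $\ell_p$ either passes through $T\cap H$, or is tangent to the convex hull of the vertices of $T$ strictly between $p$ and $H$. Wang~\cite{Wang20} shows how to preprocess a simple path, whose vertices have been sorted by $x$-coordinate, in $O(n)$ time, so that the tangents from a query point to the hull of a query subpath can be found in $O(\log n)$ time. We make $O(m\log m)$ such queries. By considering the cases $n\le m^2$ and $n>m^2$, we see that $m\log m\log n=O(n+m\log^2m)$. The cover is thus constructed in $O(n+m\log^2m)$ time.

\subsection{The corresponding bottleneck path problem}

Once the cover has been built, the terrain is no longer needed. Theorem~\ref{thm:cover}, for $m$ points and $M=O(m\log^2m)$, now gives:

\begin{theorem}\label{thm:ter}
For $m$ points on or above a $1.5$-dimensional terrain with $n$ vertices, the bottleneck path problem in the visibility graph and its bounded-hop version can be solved deterministically in $O(n+m\log^{12}m)$ time.
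\end{theorem}

\end{document}
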